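\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs,amsthm}

\def\cD{{\mathscr D}}
\def\cF{{\mathscr F}}
\def\cL{{\mathscr L}}
\def\cN{{\mathscr N}}
\def\cR{{\mathscr R}}
\def\cV{{\mathscr V}}
\def\cW{{\mathscr W}}
\def\fh{{\mathfrak h}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\vac{|0\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{nolabel}[thm]{}

\begin{document}
\title{Supersymmetric vertex algebras and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simple, generically free $N=2$ superconformal vertex algebra satisfying natural finiteness conditions is the algebra of invariants of a finite group in the kernel of screenings attached to a \emph{well generated} complex reflection group. As a consequence, the conjecture of Bonetti, Meneghelli and Rastelli is false for every reflection group which is not well generated.
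\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{nolabel}
The $N=2$ superconformal vertex algebras are among the basic examples of the SUSY vertex algebras of Heluani and Kac \cite{HK}. A new supply of them has come from physics. Every four-dimensional $\mathcal N=2$ superconformal field theory gives rise to a vertex algebra \cite{BLLPRR}, whose associated variety is expected to be the Higgs branch \cite{BR}. If the theory has $\mathcal N\geq 3$ supersymmetry, this vertex algebra is $N=2$ superconformal.

Bonetti, Meneghelli and Rastelli \cite{BMR} conjectured that there is such a vertex algebra for every complex reflection group. They also asked for a classification, and suggested that the algebras attached to (crystallographic) reflection groups and their finite orbifolds exhaust those coming from $\mathcal N\geq3$ theories. In this paper we prove an algebraic form of the latter statement, and we disprove the existence conjecture.
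\end{nolabel}

\begin{nolabel}\label{no:axioms}
Let $V$ be an $N=2$ superconformal vertex algebra of central charge $c$, with fields $L,J,G^\pm$ as in \cite[\S2]{HK}. Denote by $V_{p,q}$ the subspace on which $L_0+\frac12J_0=p$ and $L_0-\frac12J_0=q$. We call $q$ the \emph{level} and put $V^q=\bigoplus_pV_{p,q}$. The \emph{chiral} and \emph{antichiral rings} are
\[
\cR=V^0,\qquad \bar\cR=\textstyle\bigoplus_qV_{0,q}.
\]
Let $R_V=V/V_{(-2)}V$ be Zhu's Poisson algebra. We consider the following axioms.
\begin{itemize}
\item[(A1)] $V$ is simple and strongly finitely generated, $V=\bigoplus_{p,q\in\ZZ_+}V_{p,q}$, and $V_{0,0}=\CC\vac$.
\item[(A2)] There is a bigraded algebra homomorphism $\sigma$ from $R_V$ onto a normal Poisson domain $A$, which preserves the brackets of even elements and is injective on $\cR$ and on $\bar\cR$. The bracket of $A$ is generically non-degenerate, and $A$ is a finite module over $\cR\otimes\bar\cR$.
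\item[(A3)] If $r=\dim\cR$, the ranks of the levels over $\cR$ (see \ref{no:completion}) are given by
\[
\sum_{q\geq0}(\rk V^q)\,t^q=\prod_{k\geq1}\Bigl(\frac{1+t^k}{1-t^k}\Bigr)^{2r}.
\]
\end{itemize}
One should think of $A$ as the ring of functions on the associated variety, but we do not need $\ker\sigma$ to be nilpotent. Axiom (A3) says that at a generic point of $\Spec\cR$ the algebra $V$ has the size of $r$ free multiplets. No group and no free field realization appear in the axioms.
\end{nolabel}

\begin{nolabel}\label{no:W}
Let $\Gamma\subset GL(\fh)$ be a finite group generated by complex reflections, with $\dim\fh=r$. Let $\beta_1,\dots,\beta_r$ be basic invariants, of degrees $d_1,\dots,d_r$. The chiral de Rham complex $M_\Gamma$ of $\fh/\Gamma$ is the $bc$--$\beta\gamma$ system with generators $\beta_i,\gamma_i,b_i,c_i$. It is $N=2$ superconformal, with
\begin{equation}\label{eq:BMRN2}
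G^-=\sum_ib_i\gamma_i,\qquad G^+=\sum_i\bigl(c_iT\beta_i-d_iT(\beta_ic_i)\bigr),\qquad c=-3\sum_i(2d_i-1).
\end{equation}
The linear coordinates $x_i$ on $\fh$ are algebraic functions of the $\beta_j$. Their differentials $\psi_i=\sum_j(\partial x_i/\partial\beta_j)\,b_j$ give $r$ odd screening operators, and we define
\[
\cW_\Gamma=\{v\in M_\Gamma \mid \psi_{i(0)}v=0,\ i=1,\dots,r\}.
\]
This subalgebra contains $G^\pm$, and the normalizer of $\Gamma$ in $GL(\fh)$ acts on it. Recall that $\Gamma$ is \emph{well generated} if it can be generated by $\operatorname{codim}\fh^\Gamma$ reflections.
\end{nolabel}

\begin{thm}\label{thm:main}
Let $V$ satisfy (A1)--(A3). Then there exist an $r$-dimensional vector space $\fh$, a finite group $K\subset GL(\fh)$, and a normal subgroup $\Gamma\subset K$ generated by reflections, with the following properties.
\begin{enumerate}
\item $A\simeq\CC[\fh\oplus\fh^*]^K$ as a bigraded Poisson algebra.
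\item $V\simeq(\cW_\Gamma)^K$ as an $N=2$ superconformal vertex algebra. In particular $V$ embeds in the $bc$--$\beta\gamma$ system of rank $r$, and $c=-3\sum_i(2d_i-1)$, where the $d_i$ are the degrees of $\Gamma$.
\item $\Gamma$ is well generated.
\end{enumerate}
\end{thm}

\begin{nolabel}\label{no:BMR}
Let $\sigma_0:M_\Gamma\to\CC[\beta,\gamma]$ be the map which sets all odd generators and all derivatives equal to zero. By a \emph{BMR algebra} for a reflection group $\Gamma$ we mean a subalgebra $W\subset M_\Gamma$ such that:
\begin{itemize}
\item[(B1)] $W$ is simple, strongly finitely generated, and contains $G^\pm$;
\item[(B2)] the chiral ring of $W$ is $\CC[\beta_1,\dots,\beta_r]$;
\item[(B3)] $\sigma_0(W)\simeq\CC[\fh\oplus\fh^*]^\Gamma$ as a bigraded Poisson algebra.
\end{itemize}
The conjecture of \cite[\S1.1]{BMR} asserts that a BMR algebra exists for every $\Gamma$. Indeed, (B1)--(B3) are part of its properties (i), (ii), (v) and (vi), the chiral generators being realized as the $\beta_i$.
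\end{nolabel}

\begin{cor}\label{cor:BMR}
If a BMR algebra for $\Gamma$ exists, then $\Gamma$ is well generated and the algebra is isomorphic to $\cW_\Gamma$. Hence the conjecture is false for the groups $G(de,e,n)$ with $d,e,n\geq2$, and for $G_7$, $G_{11}$, $G_{12}$, $G_{13}$, $G_{15}$, $G_{19}$, $G_{22}$ and $G_{31}$.
\end{cor}

\begin{nolabel}
The conjecture grew out of Adamovi\'c's realization \cite{Ad} of the simple $N=4$ vertex algebra with $c=-9$, which is the case $\Gamma=\ZZ_2$. It was checked in \cite{BMR} for several groups of small rank, all of them well generated. For the symmetric groups, Arakawa, Kuwabara and M\"oller \cite{AKM} constructed vertex algebras with the predicted central charge, associated variety and free field realization. Screening operators like those of \ref{no:W} go back to \cite{Ad} and to examples in \cite{BMR}.

The idea of describing a vertex algebra by the free fields at a generic point of the Higgs branch is due to Beem, Meneghelli and Rastelli \cite{BMR2}. That the moduli space of an $\mathcal N=3$ theory is flat is known on physical grounds (see \cite{ABM}). Here flatness, and moreover the orbifold structure, are deduced from the axioms.

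We do not prove the converse of Theorem \ref{thm:main}, that is, we do not show that $\cW_\Gamma$ satisfies (A1)--(A3) for every well generated $\Gamma$. Any application to four-dimensional theories is conditional on their vertex algebras satisfying the axioms.
\end{nolabel}

\begin{nolabel}
The proof has three steps. In Section \ref{sec:generic} we complete $V$ at a generic point. Supersymmetry produces a flat affine structure for which the antichiral fields have constant symbols, and this yields the group $K$ and a realization of $V$ by free fields with rational coefficients. In Section \ref{sec:hyper} we study the poles along a reflection hyperplane and find $\Gamma$. In Section \ref{sec:well} we show that the screening condition restricts the characteristic variety of the $\cD$-module generated by the flat coordinates. By the index theorem, this restriction is violated if $\Gamma$ is not well generated.
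\end{nolabel}

\section{Preliminaries}

Here we fix notation and prove three lemmas. For the $\lambda$-bracket calculus we refer to \cite{Kac}. Products are normally ordered, and brackets of operators are superbrackets.

\begin{nolabel}
We have $G^+\in V_{2,1}$ and $G^-\in V_{1,2}$. The bidegree of $a_{(n)}b$ is the sum of the bidegrees of $a$ and $b$, minus $(n+1,n+1)$. Put $S=G^-_{(0)}$ and $\bar S=G^+_{(0)}$. These are odd derivations of square zero. From
\[
[G^-{}_\lambda G^+]=L-\tfrac12TJ-\lambda J+\tfrac c6\lambda^2
\]
one gets
\begin{equation}\label{eq:N2}
[S,\bar S]=T,\qquad [S,G^+_{(1)}]=L_0+\tfrac12J_0,\qquad [G^-_{(1)},G^+_{(1)}]=L_1.
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:cdr}
Let $O$ be a ring of regular, rational or formal functions of coordinates $x_1,\dots,x_r$. The chiral de Rham complex $\Omega(O)$ of \cite{MSV} is generated by $O$, even fields $y_i$ and odd fields $\psi_i,\chi_i$, with
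\[
[y_i{}_\lambda g]=\partial_ig\quad(g\in O),\qquad[\chi_i{}_\lambda\psi_j]=\delta_{ij}.
\]
Write $a_{i,k}=a_{i(-1-k)}$. Then $\Omega(O)$ is the polynomial superalgebra over $O$ in the $x_{i,k}$ $(k\geq1)$ and the $y_{i,k},\psi_{i,k},\chi_{i,k}$ $(k\geq0)$. Replacing $O$ by a module $\cN$ over its differential operators, we get an $\Omega(O)$-module $\Omega(\cN)$.

The fields $x_i,\chi_i$ have level $0$, the fields $y_i,\psi_i$ have level $1$, and $T$ raises the level by $1$. The \emph{fermion number} is $1$ for $\psi_i$ and $-1$ for $\chi_i$. The \emph{symbol} $\sigma_0:\Omega(O)\to O[y]$ is defined as in \ref{no:BMR}.

The algebra $\Omega(O)$, these two gradings, the symbol, and the derivation $S=(\sum\psi_iy_i)_{(0)}$ do not depend on the coordinates. The expressions $\sum\omega_i\psi_i$ and $\sum\xi^i\chi_i$ transform as $1$-forms and vector fields. If $\beta_i,\gamma_i,b_i,c_i$ are the generators attached to other coordinates $\beta_i$, then \cite[\S4]{MSV}
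\begin{equation}\label{eq:anomaly}
\sum_ib_i\gamma_i=\sum_i\psi_iy_i-TS\log\det(\partial\beta/\partial x).
\end{equation}

Put $\eta_i=T\chi_i$, so that $[\psi_i{}_\lambda\eta_j]=\delta_{ij}\lambda$. We denote by $\cF(O)$ the subalgebra generated by $O$ and the $y_i,\psi_i,\eta_i$, and we define $\cF(\cN)$ similarly. It is the common kernel of the operators $\psi_{i(0)}=\partial/\partial\chi_{i,0}$. For a function $\phi$ consider
\begin{equation}\label{eq:G}
G^-=\sum_i\psi_iy_i-TS\phi,\qquad G^+=-\sum_ix_i\eta_i.
\end{equation}
Then $[G^-{}_\lambda\eta_i]=(\lambda+T)(y_i+\lambda\partial_i\phi)$. By the Wick formula, the coefficient of $\lambda^2$ in $[G^-{}_\lambda G^+]$ is $-r/2-E\phi$, where $E=\sum x_i\partial_i$. Thus, whenever (\ref{eq:G}) are the supercurrents of an $N=2$ structure, $E\phi$ is constant. For $e^\phi=\det(\partial\beta/\partial x)$, formulas (\ref{eq:G}) and (\ref{eq:BMRN2}) agree, and
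\[
\cW_\Gamma=M_\Gamma\cap\cF(\CC(\fh)).
\]
\end{nolabel}

For a vector field $\xi$ we write $\eta_\xi=\sum\xi^j\eta_j$.

\begin{lem}\label{lem:lower}
Let $g_1,\dots,g_r\in O$ be functions whose differentials form a basis of the $1$-forms, and let $\xi_1,\dots,\xi_r$ be a basis of the vector fields. If $u\in\cF(\cN)$ is killed by all level lowering modes of the fields $g_i$, $Sg_i$, $\eta_{\xi_i}$ and $S\eta_{\xi_i}$, then $u\in\cN$.
\end{lem}

\begin{proof}
Let $u'$ be the part of $u$ of top degree in the variables $y_{j,k},\eta_{j,k}$. Up to terms of lower degree, $g_{i(k)}$ acts on $u'$ as $-\sum_j\partial_jg_i\,\partial/\partial y_{j,k}$ plus a combination of the $\partial/\partial y_{j,k'}$ with $k'>k$. If some $y_{j,k}$ occurred in $u'$, taking $k$ maximal would give a contradiction. In the same way the modes $(Sg_i)_{(k+1)}$ show that no $\eta_{j,k}$ occurs. So $u$ involves no $y$ and no $\eta$.

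On such vectors $(\eta_\xi)_{(k+1)}$ acts as $-(k+1)\sum_j\xi^j\partial/\partial\psi_{j,k}$ plus derivatives of higher index. Hence $u$ involves no $\psi$. Finally, for $k\geq1$ the mode $(S\eta_\xi)_{(k+1)}$ acts on $u$ as $-(k+1)\sum_j\xi^j\partial/\partial x_{j,k}$ plus derivatives of higher index. Hence $u$ involves no $x_{j,k}$ with $k\geq1$.
\end{proof}

\begin{lem}\label{lem:form}
Let $N$ be an $N=2$ superconformal vertex algebra, graded by $(p,q)\in\ZZ\times\ZZ_+$ with finite dimensional components. Suppose that $N_{0,0}=\CC\vac$ and $L_1N_{1,1}=0$. Let $V\subset N$ be a simple subalgebra containing $G^\pm$. Then the superspaces $V_{p,q}$ and $V_{q,p}$ are dual, and $V$ has a complement in $N$ which is a $V$-submodule.
\end{lem}

\begin{proof}
On each eigenspace of $J_0$ the eigenvalues of $L_0$ are bounded below. Hence the graded dual $N'$ is an $N$-module by the usual contragredient formula (\cite[\S2]{HLZ}; see \cite[\S2.1]{BG} for the signs in the super case). Since $L_1N_{1,1}=0$, the projection onto $N_{0,0}$ is a vector of $N'$ killed by $T$. By \cite{Li1} it is the image of $\vac$ under a module map $N\to N'$. This is an even invariant bilinear form on $N$. It pairs $N_{p,q}$ with $N_{q,p}$, because $L_0$ is symmetric and $J_0$ is skew-symmetric. Its restriction to $V$ is non-zero, hence non-degenerate, and we take the orthogonal complement of $V$.
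\end{proof}

\begin{lem}\label{lem:subM}
Any subalgebra $N\subset M_\Gamma$ containing $G^\pm$, with $N^0\subset\CC[\beta]$, satisfies the hypotheses on $N$ in Lemma \ref{lem:form}.
\end{lem}

\begin{proof}
Only $L_1N_{1,1}=0$ needs proof. Let $u\in N_{1,1}$, and let $u^0$ be its component of fermion number zero. Since $L_1u\in\CC\vac$, we have
\[
L_1u=L_1u^0=G^-_{(1)}G^+_{(1)}u^0+G^+_{(1)}G^-_{(1)}u^0.
\]
The vector $G^+_{(1)}u^0$ is the component of fermion number $-1$ of $G^+_{(1)}u\in\CC[\beta]$, so it vanishes. The vector $G^-_{(1)}u^0$ has level $1$ and fermion number $1$, so it is of the form $\sum\omega_i(\beta)b_i$. It has $p=0$, whereas $\beta_i$ and $b_i$ have $p=d_i>0$. So it vanishes too.
\end{proof}

\section{Structure theory at a generic point}\label{sec:generic}

In this section $V$ satisfies (A1)--(A3), and $Y=\Spec\cR$.

\begin{nolabel}\label{no:symbol}
By (A2) the rings $\cR$ and $\bar\cR$ are purely even, and we view them as subalgebras of $A$. They are Poisson commutative for degree reasons, so each has dimension at most $\frac12\dim A$. Since $A$ is finite over $\cR\otimes\bar\cR$, both have dimension $r$, we have $\dim A=2r$, and $\cR\otimes\bar\cR$ embeds in $A$.

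For $a\in A$ of level $e$, the $e$-fold bracket with elements of $\cR$ is a symmetric multiderivation of $\cR$. Hence $a$ defines a function on the cotangent bundle of the smooth part of $Y$, by
\[
\{g,\cdot\}^ea=(-1)^ee!\;a(dg),\qquad g\in\cR.
\]
This is a homomorphism of Poisson algebras, and it is injective. Otherwise some non-zero element of positive level would commute with $\cR$. By non-degeneracy it would be algebraic over $\cR$, which the grading forbids.

We call $\sigma(u)$, viewed as such a function, the \emph{symbol} of $u\in V$. Let $x_i,y_i$ be canonical coordinates on $T^*Y$. As $\bar\cR$ has transcendence degree $r$ over $\cR$, we have:
\begin{equation}\label{eq:span}
\text{the vectors }\partial_yf,\ f\in\bar\cR,\text{ span the tangent space, for generic }(x,y).
\end{equation}
Taking brackets of elements of $\bar\cR$ with functions, we see that the symbols of elements of $V^1$ span the tangent space of $Y$ at a generic point.
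\end{nolabel}

\begin{nolabel}\label{no:completion}
Let $\gr V$ be the commutative algebra associated with Li's filtration \cite{Li2}. The filtration is finite on each $V^q$, and $\gr V^q$ is a finitely generated $\cR$-module by (A1). Its rank is the number $\rk V^q$ in (A3).

Choose a smooth point $o\in Y$ at which all $\gr V^q$ are locally free and the spanning properties of \ref{no:symbol} hold. Let $g$ run over a finite set of generators of $\cR$. The commuting operators $g_{(-1)}$ make $V^q$ a finitely generated module over a polynomial ring. Let $\hat V^q$ be its completion at $o$.

The commutator of $g_{(-1)}$ with a mode of $u\in V^e$ is a combination of modes of elements of level less than $e$. So the modes of $u$ are differential operators of order at most $e$. By skew-symmetry, the $n$-th products are continuous in both arguments. Thus $\hat V=\bigoplus\hat V^q$ is a vertex algebra, and it contains $V$ because $V$ is simple.

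We have $\hat V^0=\hat O$, the completed local ring at $o$. Formal coordinates $x_i$, acting by $x_{i(-1)}$, make $\hat V^q$ a free $\hat O$-module of rank $\rk V^q$. Symbols extend to $\hat V$ by continuity.

Since $\hat O$ and $\bar\cR$ are even, a count of degrees and parities gives
\begin{gather}
[G^+{}_\lambda g]=0,\quad[G^-{}_\lambda g]=Sg,\quad[g_\lambda Sg']=0\qquad(g,g'\in\hat O),\label{eq:chiral}\\
[G^-{}_\lambda v]=0,\quad[v_\lambda v']=0,\quad[v_\lambda\bar Sv']=0\qquad(v,v'\in\bar\cR).\label{eq:anti}
\end{gather}
Applying $S$ to (\ref{eq:chiral}), we also get $[Sg_\lambda Sg']=0$ and $[G^-{}_\lambda Sg]=0$.
\end{nolabel}

\begin{lem}\label{lem:basis}
Let $x_i$ be formal coordinates, and let $y_i\in\hat V^1$ be even elements with symbols $\partial_i$. Put $\psi_i=Sx_i$ and $\eta_i=\bar Sy_i$. Then the $Tx_i$, $y_i$, $\psi_i$, $\eta_i$ form a basis of $\hat V^1$ over $\hat O$.
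\end{lem}

\begin{proof}
We have $x_{j(0)}y_i=-\delta_{ij}$ and $y_{j(1)}Tx_i=\delta_{ij}$. By parity $\psi_{j(1)}y_i=0$, and $\bar S\psi_j=Tx_j$. Hence
\[
\psi_{j(1)}\eta_i=(Tx_j)_{(1)}y_i=\delta_{ij},\qquad\eta_{j(1)}\psi_i=-\delta_{ij}.
\]
So the $x_{j(0)}$ map the even part of $\hat V^1$ linearly onto $\hat O^r$, and the $y_{j(1)}$ map their common kernel, which contains the $Tx_i$, linearly onto $\hat O^r$. The $\psi_{j(1)}$ and $\eta_{j(1)}$ do the same for the odd part. Thus our elements are part of a basis, and $\rk V^1=4r$ by (A3).
\end{proof}

For $v\in V_{0,e}$ with $e\geq1$ and symbol $f$, and for $g\in\hat O$, put
\[
v^g=\frac{(-1)^{e-1}}{(e-1)!}\,(g_{(0)})^{e-1}v\in\hat V^1.
\]
The symbol of $v^g$ is the vector field $(\partial_yf)(dg)$, and $g_{(0)}v^g=-e\,f(dg)$.

\begin{prop}\label{prop:flat}
There are formal coordinates $x_i$ (with arbitrary constant terms) such that $[y_i{}_\lambda\psi_j]=0$, the symbols of all elements of $\bar\cR$ depend only on $y$, and the symbol of $J$ is $\sum x_iy_i$.
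\end{prop}

\begin{proof}
Identify $\sum\omega_i\psi_i$ with the $1$-form $\sum\omega_idx_i$. Let $u\in\hat V^1$ be even, with symbol $\xi$. Then $u_{(0)}\psi_j=-\psi_{j(0)}u$ is killed by all $\psi_{k(1)}$. By Lemma \ref{lem:basis} it is a $1$-form. If $\xi=0$, then $u\in\sum\hat O\,Tx_i$ commutes with all $1$-forms. Therefore
\[
\nabla_\xi\omega=u_{(0)}\omega
\]
defines a connection. It is flat, because $[u_{(0)},u'_{(0)}]=(u_{(0)}u')_{(0)}$. Write $\nabla_{\partial_i}dx_j=-\sum_k\Theta^j_{ik}dx_k$.

Let $v\in V_{0,e}$ have symbol $f$. Since $Sv=0$, and $[S,g_{(0)}]=(Sg)_{(0)}$ commutes with $g_{(0)}$, we have $S(g_{(0)}v^g)=e\,(Sg)_{(0)}v^g$. This says that $d\bigl(f(dg)\bigr)=\nabla_\xi dg$, where $\xi=(\partial_yf)(dg)$. As $g$ is arbitrary,
\begin{equation}\label{eq:parallel}
\frac{\partial f}{\partial x_k}=-\sum_{i,j}\Theta^j_{ik}\,y_j\frac{\partial f}{\partial y_i}.
\end{equation}
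For $f,f'\in\bar\cR$ we get
\[
0=\{f,f'\}=\sum_{i,j,k}(\Theta^j_{ik}-\Theta^j_{ki})\,y_j\frac{\partial f}{\partial y_i}\frac{\partial f'}{\partial y_k}.
\]
By (\ref{eq:span}), $\nabla$ is torsion-free. So there are coordinates in which $\Theta=0$. In these, $[y_i{}_\lambda\psi_j]=0$, and $f=f(y)$ by (\ref{eq:parallel}).

Let $\sum E^i(x)y_i$ be the symbol of $J$. The relation $J_0v=-ev$ reads
\[
\sum_{i,k}(\partial_kE^i-\delta_{ik})\,y_i\,\partial f/\partial y_k=0.
\]
By (\ref{eq:span}), $E^i=x_i$ after a translation of the coordinates.
\end{proof}

From now on we use these coordinates, and we regard them as linear coordinates on a vector space $\fh$.

\begin{prop}\label{prop:orbifold}
There is a finite group $K\subset GL(\fh)$ such that $A=\CC[\fh\oplus\fh^*]^K$.
\end{prop}

\begin{proof}
Let $f\in\bar\cR$ be homogeneous and non-constant. The operator $\{f,\cdot\}=\sum_k(\partial f/\partial y_k)\,\partial/\partial x_k$ lowers $p$ by one. Hence an element $a\in A_{p,q}$ is killed by any product of $p+1$ such operators. By (\ref{eq:span}), $a$ is a polynomial in $x$. So $A\subset\CC[\fh\oplus\fh^*]$, with the standard bigrading.

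The element $\langle x,y\rangle=\sigma(J)$ satisfies a homogeneous equation of integral dependence over $\cR\otimes\bar\cR$. Hence it vanishes whenever $x$ is a common zero of the augmentation ideal of $\cR$, or $y$ is a common zero of that of $\bar\cR$. It follows that the origin is the only common zero in both cases. So $\pi:\fh\to Y$ and $\fh^*\to\Spec\bar\cR$ are finite maps.

Take two points of a generic fiber of $\pi$, and let $k$ be the local biholomorphism with $\pi k=\pi$ which sends one to the other. Its cotangent lift fixes the elements of $A$, since they come from $T^*Y$. Thus the differential of $k$ belongs to the group of linear maps fixing $\bar\cR$. This group is finite, so $k$ is affine. Since $k$ also fixes $\langle x,y\rangle$, it is linear.

Let $K$ be the finite group of linear maps fixing $\cR$. We have shown that it acts transitively on the generic fiber of $\pi$. Therefore $\CC(Y)=\CC(\fh)^K$, and $A\subset\CC[\fh\oplus\fh^*]^K$. This extension is finite. It is birational, because $A$ contains $\cR$ and vector fields which span generically. Since $A$ is normal, it is an equality.
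\end{proof}

Note that if $A$ is given in the form $\CC[\fh\oplus\fh^*]^{K'}$, then $\Theta=0$ in the linear coordinates on $\fh$, by (\ref{eq:parallel}) and (\ref{eq:span}). So in that case we may take $K=K'$.

\begin{prop}\label{prop:free}
There is an isomorphism $\hat V\simeq\cF(\hat O)$, which is the identity on $\hat O$ and preserves symbols. It takes $G^\pm$ to the fields (\ref{eq:G}) for some $\phi\in\hat O$.
\end{prop}

\begin{proof}
Fix a generic linear function $\ell\in\fh^*$. The symbols of the $v^\ell$ are constant vector fields, and they span $\fh$ by (\ref{eq:span}). We take for $y_i$ linear combinations of the $v^\ell$ with constant coefficients.

The operator $\ell_{(0)}$ is a derivation commuting with $\bar S$. Let $v\in V_{0,e}$ and $v'\in V_{0,e'}$, and apply $(\ell_{(0)})^{e+e'-2}$ to the last two relations in (\ref{eq:anti}). Since $(\ell_{(0)})^ev$ and $(\ell_{(0)})^{e'}v'$ are constants, only one term of the Leibniz expansion survives. We obtain
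\[
[y_i{}_\lambda y_j]=0,\qquad[y_i{}_\lambda\eta_j]=0.
\]
Applying $\bar S$ to the second of these, to $[x_i{}_\lambda y_j]=-\delta_{ij}$, and to $[\psi_i{}_\lambda y_j]=0$, we get
\[
[\eta_i{}_\lambda\eta_j]=0,\qquad[x_i{}_\lambda\eta_j]=0,\qquad[\psi_i{}_\lambda\eta_j]=\delta_{ij}\lambda.
\]
So we have a homomorphism $\cF(\hat O)\to\hat V$.

The modes of $x_i,y_i,\psi_i,\eta_i$ which change the level generate a Heisenberg superalgebra. Hence $\hat V$ is the tensor product of its Fock module with the space $Z$ of vectors killed by all lowering modes. The space $Z$ is a graded $\hat O$-submodule, and $Z^0=\hat O$. Comparing ranks with (A3), we find
\begin{equation}\label{eq:Z}
Z=\hat O.
\end{equation}
Thus $\hat V=\cF(\hat O)$. Symbols are preserved, since on both sides they are computed by the operators $g_{(0)}$.

The field $G^+$ is odd of level one, so $G^+=\sum(a_i\eta_i+a_i'\psi_i)$. By (\ref{eq:N2}) we have $G^+_{(1)}\psi_j=x_j$, and by parity $G^+_{(1)}\eta_j=-\bar SG^+_{(1)}y_j=0$. Hence $a_i=-x_i$ and $a'_i=0$.

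The field $G^--\sum\psi_iy_i$ commutes with all $x_j$ and $\psi_j$, and it is odd of level two. So it equals $\sum a_{ij}(Tx_i)\psi_j-T\omega$ for some functions $a_{ij}$ and some $1$-form $\omega$. Now $Sv=0$, and $[S,\ell_{(0)}]=(S\ell)_{(0)}$ vanishes on $\cF(\hat O)$. Therefore $Sy_k=0$. The coefficient of $T\psi_j$ in this equation gives $a_{kj}=0$. Finally $SG^-=0$ shows that $\omega$ is closed, so $\omega=S\phi$.
\end{proof}

\begin{prop}\label{prop:rational}
The algebra $V$ is contained in $\cF(\CC(\fh))^K$, and the coefficients of its elements have poles only along the reflection hyperplanes $H=\ker\alpha_H$ of $K$. Up to a constant factor,
\[
e^\phi=\prod_H\alpha_H^{n_H-1},
\]
where the $n_H$ are positive integers which depend only on the $K$-orbit of $H$.
\end{prop}

\begin{proof}
Let $\xi$ be a $K$-invariant polynomial vector field. It is the symbol of an even element $u\in V^1$, and $\bar Su=\eta_\xi$. So $V$ contains the fields $g$, $Sg$, $\eta_\xi$, $S\eta_\xi$ for all invariant $g$ and $\xi$. These fields are $K$-invariant and have polynomial coefficients.

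Let $O_x\subset\CC(\fh)$ be the local ring of a point with trivial stabilizer. Over $O_x$ the differentials $dg$ span the $1$-forms, and the $\xi$ span the vector fields. Put $\cN=\operatorname{Frac}(\hat O)/O_x$. We argue by induction on the level of $u\in V$, the case of level zero being clear. By induction, the image of $u$ in $\cF(\cN)$ is killed by the lowering modes of the fields above. By Lemma \ref{lem:lower} this image is zero, so $u\in\cF(O_x)$. The same lemma, applied to $ku-u$, shows that $u$ is $K$-invariant. This proves the first assertion.

The level zero part of $\Omega(\hat O)$ is $\hat O\otimes\Lambda[\chi_1,\dots,\chi_r]$, and on it
\[
G^-_{(1)}=\sum_i(\partial_i+\partial_i\phi)\,\partial/\partial\chi_i.
\]
Let $v\in V_{0,e}$, with $e\geq1$ and symbol $f$, and let $v^0$ be its component of fermion number zero. The operator $v^0_{(e-1)}$ preserves the level and the fermion number, and it commutes with the $\partial/\partial\chi_i$. So on level zero it acts as $D\otimes1$, where $D$ is a differential operator with principal symbol $f$.

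By (\ref{eq:anti}) this operator commutes with $G^-_{(1)}$. Hence $e^\phi De^{-\phi}$ has constant coefficients. It is homogeneous of degree $-e$, because $[J_0,D]=-eD$ and $E\phi$ is constant. Thus $D=e^{-\phi}f(\partial)e^\phi$.

Now $D1=v^0_{(e-1)}\vac=0$. So $e^\phi$ is killed by $f(\partial)$ for all invariants $f$ of positive degree, and it is therefore a polynomial. By the first assertion applied to $G^-$, the form $d\phi$ is $K$-invariant and has poles only along the hyperplanes $H$. The proposition follows.
\end{proof}

\section{Structure theory along a reflection hyperplane}\label{sec:hyper}

\begin{nolabel}
We first treat the case of one variable. Fix $n\geq1$, put $\beta=x^n$, and consider
\[
M=\Omega(\CC[\beta])\subset\tilde M=\Omega(\CC[x,x^{-1}]).
\]
We give these algebras the $N=2$ structure (\ref{eq:G}) with $\phi=(n-1)\log x$. In the generators of $M$, it is (\ref{eq:BMRN2}) with $d_1=n$. Call $u\in\tilde M$ \emph{singular} if
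\[
G^-_{(k)}u=J_{k+1}u=L_{k+1}u=0\qquad\text{for all }k\geq0.
\]
\end{nolabel}

\begin{lem}\label{lem:unique}
Let $u\neq0$ be a singular vector which is homogeneous for the level and the fermion number. Suppose that its fermion number is $\leq0$, or that $G^+_{(k+1)}u=0$ for all $k\geq0$. Then $\sigma_0(u)\neq0$. In particular, $u$ has fermion number zero.
\end{lem}

\begin{proof}
Filter $\tilde M$ by the degree in the variables $y_k,\chi_k$, and let $s$ be the leading term of $u$. It is a function on the superspace of jets $(x_k,y_k,\psi_k,\chi_k)$ of some finite order. The modes in question act on the associated graded algebra as vector fields on this superspace. Consider a point where $x_0y_0\neq0$ and all other coordinates vanish. At such a point their values are:
\begin{gather*}
G^-_{(k)}:\ y_0\,\partial_{\chi_k},\qquad G^+_{(k+1)}:\ (k+1)x_0\,\partial_{\psi_k}\qquad(k\geq0),\\
J_k:\ x_0\partial_{x_k}-y_0\partial_{y_k},\qquad L_k:\ \tfrac{k+1}2(x_0\partial_{x_k}+y_0\partial_{y_k})\qquad(k\geq1).
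\end{gather*}
So the vector fields which kill a singular vector span the normal space to the slice
\[
\chi_k=0\ \ (k\geq0),\qquad x_k=y_k=0\ \ (k\geq1).
\]
Hence the restriction of $s$ to this slice is non-zero. If the fermion number is $\leq0$, this restriction involves no $\psi_k$. If $u$ is also killed by the $G^+_{(k+1)}$, the same argument applies to the smaller slice on which all $\psi_k$ vanish too. In both cases $s$ contains a monomial in $x_0,y_0$ alone.
\end{proof}

The product formula in the next lemma is of the same kind as those of Feigin and Semikhatov \cite{FS}.

\begin{lem}\label{lem:B}
Let $a=S(\beta c)=\beta\gamma+bc$, and put
\[
B=(T-n\,a_{(-1)})^{n-1}\gamma\in M_{0,n}.
\]
Then every power $B^m$ is a singular vector of $M$ of fermion number zero. Its symbol is a non-zero multiple of $\beta^{m(n-1)}\gamma^{mn}$, that is, of $y^{mn}$.
\end{lem}

\begin{proof}
The statement about the symbol is clear. The fields $a$ and $\gamma$ commute with $G^-$, hence so does $B$.

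Let $\cL_j=L_j+\frac{j+1}2J_j$ be the modes of $SG^+$, and put $a_j=a_{(j)}$. We have $J=na-bc$, and
\[
[a_\lambda a]=0,\qquad[J_\lambda a]=-\lambda,\qquad[SG^+{}_\lambda a]=(T+\lambda)a.
\]
Put $X=T-na_{-1}$. For $j\geq1$ it follows that
\begin{gather*}
[a_j,X]=ja_{j-1},\qquad[J_j,X]=jJ_{j-1}+n\delta_{j,1},\\
[\cL_j,X]=(j+1)\cL_{j-1}-na_{j-1}.
\end{gather*}
The vector $\gamma$ is killed by $a_j,J_j,\cL_j$ for $j\geq1$. The eigenvalues of $a_0,J_0,\cL_0$ on it are $-1$, $-n$, $1-n$. Let $v_k=X^k\gamma$ and $(k)_j=k(k-1)\cdots(k-j+1)$. Induction on $k$ gives, for $j\geq1$,
\[
a_jv_k=-(k)_j\,v_{k-j},\qquad J_jv_k=0,\qquad\cL_jv_k=(k+1-n)\,(k)_j\,v_{k-j}.
\]
Thus $B=v_{n-1}$ is singular.

It remains to prove that $[B_\lambda B]=0$, since then all powers of $B$ are singular. We use Lemma \ref{lem:unique} three times.

Suppose that $G^+_{(k)}B\neq0$, with $k\geq1$ maximal. This vector is singular, by the $N=2$ relations and because $B$ has $p=0$. It has fermion number $-1$, which is impossible. So $G^+_{(k)}B=0$ for all $k\geq1$.

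The operator $\psi_{(0)}$ commutes with the modes of $G^\pm$. Hence $\psi_{(0)}B$ is singular and is killed by all $G^+_{(k+1)}$. It has fermion number $1$, so it vanishes. Thus $B\in\cF(\CC[x,x^{-1}])$.

Finally, suppose that $u=B_{(j)}B\neq0$, with $j\geq0$ maximal. Then $u$ is singular, so $\sigma_0(u)\neq0$. On Zhu's algebra $\CC[x^{\pm1},y,\psi,\eta]$ of $\cF(\CC[x,x^{-1}])$, the derivation $S$ acts as $\psi\,\partial_x$. Since $Su=0$, the symbol of $u$ does not depend on $x$, and so $u$ has $p=0$. But $u$ has $p=-j-1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:rankone}
Let $U\subset\cF(\CC[x,x^{-1}])$ be a simple subalgebra containing $G^\pm$. Suppose that $U^0=\CC[x^m]$ and $y^m\in\sigma_0(U)\subset\CC[x,y]$. Then $U\subset M$. In particular, $n$ divides $m$.
\end{prop}

\begin{proof}
An even element of $U_{1,1}$ is a linear combination of $J$ and $x^{-1}Tx$. The latter is not in $U$, because its first product with an element of symbol $y^m$ has symbol $\pm m\,x^{-1}y^{m-1}$. Hence $L_1U_{1,1}=0$. By Lemma \ref{lem:form}, we have $p\geq0$ on $U$, and the part of $U$ with $p=0$ is even.

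Put $e=mn$, and let $w\in U_{0,e}$ have symbol $y^e$. By the previous sentence, $w$ is singular and is killed by all $G^+_{(k+1)}$. The same holds for each of its components of given fermion number. By Lemma \ref{lem:unique}, $w$ has fermion number zero, and it is proportional to $B^m$. So $w\in M$. After rescaling, $w$ is $\beta_0^{e-m}\gamma_0^e$ plus monomials containing fewer than $e$ of the variables $\gamma_k$.

In the generators of $M$, any $u\in\tilde M$ is a finite sum $\sum_s\beta_0^s\,u_s$. Here $s\in\frac1n\ZZ$, and $u_s$ is a polynomial in the remaining variables. Suppose that $u\notin M$, and let $s$ be the smallest exponent outside $\ZZ_+$ with $u_s\neq0$.

The operator $w_{(m-1)}$ preserves $M$, and it lowers the exponent of $\beta_0$ by at most $e$. The part of it which lowers this exponent by exactly $e$ is
\[
(\beta_1^{e-m}+P)\,(\partial/\partial\beta_0)^e,
\]
where each term of $P$ contains some $\beta_{(k)}=-\partial/\partial\gamma_k$ and so lowers the degree in the $\gamma_k$. The first factor is injective, and $s(s-1)\cdots(s-e+1)\neq0$. Therefore $w_{(m-1)}u\notin M$.

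On the other hand $w_{(m-1)}$ lowers $p$, so it is locally nilpotent on $U$. Hence $U\subset M$.
\end{proof}

\begin{nolabel}\label{no:local}
We return to the algebra $V$ of Section \ref{sec:generic}. Let $H$ be a reflection hyperplane of $K$, and let $K_H$ be its pointwise stabilizer. Put $m=|K_H|$ and $n=n_H$. Choose a point $h\in H$ with stabilizer $K_H$. Choose linear coordinates such that $x_1=\alpha_H$ and $x_2,\dots,x_r$ are $K_H$-invariant.

We expand the coefficients of elements of $V$ at $h$. On each level their poles along $H$ have bounded order, by \ref{no:completion}. Let $\bar V$ be the closure of $V$ in the topology of formal series at $h$. It is a vertex algebra. The $K$-invariant polynomial tensors are dense among the $K_H$-invariant formal tensors at $h$. So $\bar V^0$ consists of the $K_H$-invariant formal functions, and $\bar V$ contains $x_1\eta_1$ and $\eta_2,\dots,\eta_r$.

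The function $\phi'=\phi-(n-1)\log x_1$ belongs to $\bar V^0$. Therefore $\bar V$ contains
\[
G'=G^-+TS\phi',\qquad y_j=G'_{(1)}\eta_j,\qquad\psi_j=Sx_j\qquad(j\geq2).
\]
Consequently it contains $G'-\sum_{j\geq2}\psi_jy_j$ and $-x_1\eta_1$, which are the fields $G^\pm$ in the single variable $x_1$.

Expand an element of $\bar V$ in monomials in the variables with index $j\geq2$, and split the coefficients into homogeneous parts for the bigrading in the first variable. These \emph{components} are obtained by applying modes of the fields just listed and passing to limits. Hence they lie in $\bar V$. They span a subalgebra $U\subset\cF(\CC[x_1,x_1^{-1}])$, and $\bar V$ is the closure of $U\otimes\cF(\CC[x_2,\dots,x_r])$.

We have $U^0=\CC[x_1^m]$. By Proposition \ref{prop:orbifold} and the density statement, $y_1^m\in\sigma_0(U)\subset\CC[x_1,y_1]$.

Moreover, $U$ is simple. Indeed, by Lemma \ref{lem:lower} a non-zero ideal $I\subset U$ contains a power $x_1^k$. The elements of $V$ whose components all lie in $I$ form an ideal of $V$. This ideal contains the invariant function $\prod_{g\in K}(g\alpha_H)^k$. So it equals $V$, and $\vac\in I$.

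Proposition \ref{prop:rankone} now shows that $n_H$ divides $|K_H|$, and that all elements of $V$ are regular at $h$ when written in the coordinates $x_1^{n_H},x_2,\dots,x_r$.
\end{nolabel}

\begin{thm}\label{thm:iso}
Let $\Gamma\subset K$ be generated by the subgroups of order $n_H$ of the cyclic groups $K_H$. Then $\Gamma$ is normal in $K$, and $V=(\cW_\Gamma)^K$.
\end{thm}

\begin{proof}
Normality holds because $n_H$ is constant on orbits. The form $e^\phi dx_1\wedge\dots\wedge dx_r$ is a semi-invariant of $K$. An element of $K_H$ which multiplies $\alpha_H$ by $\zeta$ multiplies this form by $\zeta^{n_H}$. Hence $\Gamma$ fixes the form, and $\Gamma\cap K_H$ has order exactly $n_H$.

It follows that $e^\phi$ is the Jacobian of the basic invariants of $\Gamma$, up to a constant. So the $N=2$ structure of $V$ is (\ref{eq:BMRN2}). It also follows that $x_1^{n_H},x_2,\dots,x_r$ are local coordinates on $\fh/\Gamma$ at the image of $h$.

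Write $u\in V$ in the generators of $M_\Gamma$. By Proposition \ref{prop:rational} and \ref{no:local}, its coefficients are rational functions on $\fh/\Gamma$ without poles in codimension one. So they are polynomials. Thus $V\subset N:=(\cW_\Gamma)^K$, and $N^0=\CC[\fh]^K=V^0$.

By Lemmas \ref{lem:form} and \ref{lem:subM}, we have $N=V\oplus V'$ for a $V$-submodule $V'$. If $V'\neq0$, it contains a non-zero vector killed by all lowering modes of $V$. By Lemma \ref{lem:lower} this vector lies in $N^0\subset V$, a contradiction.
\end{proof}

\section{Screenings and well generated groups}\label{sec:well}

In this section $\Gamma\subset GL(\fh)$ is any reflection group, $\pi:\fh\to Y=\fh/\Gamma$ is the quotient map, and $\cD$ is the algebra of differential operators on $Y$.

\begin{nolabel}
The identity map $\mathbf x$ of $\fh$ is an $\fh$-valued algebraic function on $Y$. Let
\[
\cV=\cD\,\mathbf x\subset(\CC(\fh)\otimes\fh)^\Gamma,
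\]
and let $F_k\cV$ be obtained by applying to $\mathbf x$ the operators of order $\leq k$. Then $\gr\cV$ is a cyclic module over $\gr\cD=\CC[\beta,\xi]$. Its support is the characteristic variety $\operatorname{Ch}\cV\subset T^*Y$. The screening fields $\psi_i$ are the components of
\[
\Psi=\sum_jb_j\,\partial\mathbf x/\partial\beta_j\in\Omega(\cV).
\]
\end{nolabel}

\begin{lem}\label{lem:arc}
Suppose that $\sigma_0(\cW_\Gamma)$ contains a family of homogeneous elements of $\CC[\fh^*]$ whose only common zero is the origin. Let $(o,\xi)\in\operatorname{Ch}\cV$ with $\xi\neq0$, and let $g$ be a holomorphic function near $o$ with $dg(o)=\xi$. Let $\beta(z)$ be an arc in $Y$ with $\beta(0)=o$ and $\xi(\beta'(0))=0$. If $x(z)$ is a Puiseux lift of this arc to $\fh$, then
\[
d(g\circ\pi)\bigl(x(z)\bigr)=O(z).
\]
\end{lem}

\begin{proof}
The filtration of $\cV$ induces one on $\Omega(\cV)$. The operator $T$ raises it by one, and acts on the associated graded space as multiplication by $\tau=\sum_j\xi_j\beta_{j,1}$. By the Dedekind--Mertens lemma, the coefficients of an element killed by $\tau$ are killed by a power of the ideal $(\xi_1,\dots,\xi_r)$. The elements of $\gr\cV$ with this property lie in bounded degrees. So there is $e_0$ such that $\tau$ is injective in all degrees $>e_0$.

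Let $f$ belong to the given family. Replacing it by a power, we may assume that its degree $e$ is at least $e_0$. Choose $v\in\cW_\Gamma$ with symbol $f$, of level $e$ and fermion number zero. Write $f(\beta,\gamma)$ for this symbol as a function on $T^*Y$. Then $v$ is $f(\beta_0,\gamma_0)$ plus monomials containing fewer than $e$ of the variables $\gamma_{j,k}$.

By the Wick theorem $v_{(k)}\Psi\in F_{e+1}$, and its class modulo $F_e$ comes from the terms in which all $e$ fields $\gamma$ differentiate $\partial\mathbf x/\partial\beta_j$. For $0\leq k<e$ this class is
\begin{equation}\label{eq:top}
f_k\cdot\Bigl(\sum_j\xi_jb_{j,0}\Bigr)\mathbf x,
\end{equation}
where $f_k$ is the coefficient of $z^{e-1-k}$ in $f(\beta(z),\xi)$, and $\beta_j(z)=\sum_{i\geq0}\beta_{j,i}z^i$.

Now we use the screening condition $\Psi_{(0)}v=0$. By skew-symmetry, $[v_\lambda\Psi]$ is divisible by $\lambda+T$. That is, there are $u_k\in\Omega(\cV)$ with
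\[
v_{(k)}\Psi=Tu_k+k\,u_{k-1},\qquad k\geq0.
\]
By induction on $k$ and the injectivity of $\tau$, all $u_k$ lie in $F_e$. Hence (\ref{eq:top}) is divisible by $\tau$.

Specialize at the point $(o,\xi)$ of the support of the cyclic module $\gr\cV$. We find that every $f_k$ vanishes when $\tau=0$. So $f(\beta(z),\xi)=O(z^e)$ along our arc.

Suppose first that $g=\sum\xi_j\beta_j$, and put $y(z)=d(g\circ\pi)(x(z))$. We have shown that $f(y(z)/z)$ is bounded for each $f$ in the family. Hence $y(z)/z$ is bounded. For any other $g$, the differential along the arc changes by $O(z)$.
\end{proof}

\begin{lem}\label{lem:index}
Let $h\in\fh$ be a point whose stabilizer $\Gamma_h$ has rank two and is not generated by two reflections. Then $\operatorname{Ch}\cV$ contains every covector at $\pi(h)$ which is conormal to the image of a neighborhood of $h$ in $\fh^{\Gamma_h}$.
\end{lem}

\begin{proof}
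Outside the discriminant, $\cV$ is the flat bundle attached to the representation $\fh$, because the $\partial\mathbf x/\partial\beta_j$ form a frame. So the holonomic module $\cV$ has among its composition factors those of the minimal extension of this bundle. It suffices to prove the claim for the minimal extension. Up to shift and duality, it corresponds to the sheaf $(\pi_*\CC\otimes\fh)^\Gamma$, whose stalk at $\pi(x)$ is $\fh^{\Gamma_x}$.

Near $\pi(h)$, the space $Y$ is the product of $\fh^{\Gamma_h}$ and $\CC^2/\Gamma_h$. We may discard the first factor, and also a constant direct summand of the sheaf. We are left with a sheaf on the plane $\CC^2/\Gamma_h$. Its stalks have dimension $2$ off the discriminant curve $\Delta$, dimension $1$ on $\Delta\setminus0$, and dimension $0$ at the origin.

Let $m_2$, $m_1$, $m_0$ be the multiplicities, in the characteristic cycle, of the zero section, of the conormal to a branch of $\Delta$, and of the cotangent space at the origin. Kashiwara's index theorem \cite{Ka} expresses the Euler characteristic of a stalk as the alternating sum of these multiplicities, weighted by local Euler obstructions. The Euler obstruction of a curve at a point is its multiplicity there. If $\mu$ is the multiplicity of $\Delta$ at $0$, we get
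\[
2=m_2,\qquad1=m_2-m_1,\qquad0=m_2-\mu\,m_1+m_0.
\]
So $m_0=\mu-2$.

By the Zariski--van Kampen theorem, the local fundamental group of the complement of $\Delta$ is generated by $\mu$ meridians. This group maps onto $\Gamma_h$, and meridians map to reflections. Hence $\mu\geq3$, and $m_0>0$.
\end{proof}

\begin{thm}\label{thm:well}
If $\sigma_0(\cW_\Gamma)$ contains a family of homogeneous elements of $\CC[\fh^*]$ whose only common zero is the origin, then $\Gamma$ is well generated.
\end{thm}

\begin{proof}
By the Shephard--Todd classification \cite{ST}, \cite{OT}, the irreducible groups which are not well generated are those listed in Corollary \ref{cor:BMR}. The group $G(de,e,n)$ has $G(de,e,2)$ as the stabilizer of a point. The group $G_{31}$ has $G(4,2,2)$ as the stabilizer of a point \cite[App.~C]{OT}. The other groups in the list have rank two. So if $\Gamma$ is not well generated, there is a point $h$ as in Lemma \ref{lem:index}.

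Identify the transversal slice at $h$ with $\CC^2$, and let $t_1,t_2$ be basic invariants of $\Gamma_h$ on it, of degrees $e_1,e_2$. For generic numbers $\xi_1,\xi_2$, take the function $g=\xi_1t_1+\xi_2t_2$ and the arc
\[
(t_1,t_2)=(-\xi_2z,\ \xi_1z)
\]
in the image of the slice. Let $x(z)\in\CC^2$ be a lift of this arc. By Lemmas \ref{lem:arc} and \ref{lem:index}, $dg(x(z))=O(z)$.

Since $x(z)\to0$, the pairing of $dg(x(z))$ with $x(z)$ is $o(z)$. By Euler's formula this pairing equals $(e_2-e_1)\xi_1\xi_2z$. Hence $e_1=e_2$.

But then $x(z)=z^{1/e_1}a$, where $a$ lies on no reflection hyperplane of $\Gamma_h$. So $dg(a)\neq0$, and $dg(x(z))=z^{1-1/e_1}dg(a)$ is not $O(z)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:orbifold}, and part (2) is Theorem \ref{thm:iso}. Together they show that $\sigma_0(\cW_\Gamma)$ contains $\CC[\fh^*]^K$. So part (3) follows from Theorem \ref{thm:well}.
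\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BMR}]
Let $W\subset M_\Gamma$ be a BMR algebra. We check that it satisfies the axioms.

By Lemmas \ref{lem:form} and \ref{lem:subM}, $W_{p,q}$ is dual to $W_{q,p}$. In particular $p\geq0$ on $W$, which gives (A1). The antichiral ring has the same Hilbert series as $\CC[\beta]$, hence as $\CC[\fh^*]^\Gamma$. So the surjection $\sigma_0$ is injective on it, and (A2) holds.

Axiom (A3) was used in Section \ref{sec:generic} only for Lemma \ref{lem:basis} and for (\ref{eq:Z}). We verify these two statements directly, in the completion $\hat W\subset\hat M_\Gamma$. Then $\hat W\simeq\cF(\hat O)$, and (A3) follows.

For the first statement we use the coordinates $\beta_i$. An element of level one of $\hat M_\Gamma$ is a combination of the $\gamma_i$, $Tc_i$, $b_i$, $T\beta_i$ with coefficients in $\hat O[c]$. For an element of $\hat W$, the coefficients of $\gamma_i$ and $Tc_i$ lie in $\hat W^0=\hat O$, since they are extracted by $\beta_{i(0)}$ and $b_{i(1)}$. In particular, the elements of Lemma \ref{lem:basis} satisfy
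\[
y_i-\gamma_i\in\sum_j\bigl(\hat O[c]\,b_j+\hat O[c]\,T\beta_j\bigr),\qquad\eta_i-Tc_i\in\sum_j\hat O[c]\,T\beta_j.
\]
Here we used $\bar S\gamma_i=Tc_i$, $\bar Sb_j=T\beta_j$ and $\bar Sc_j=0$.

Subtracting a combination of the $y_i$ and $\eta_i$, we bring any $u\in\hat W^1$ to the form $\sum(a_jb_j+a'_jT\beta_j)$. Then $a_j=\pm\eta_{j(1)}u$ lies in $\hat O$. After subtracting $\sum a_jb_j$, we see that $a'_j=y_{j(1)}u$ lies in $\hat O$ as well. This proves Lemma \ref{lem:basis} for $W$.

Suppose now that $Z^q\neq0$ for some $q>0$. The anticommuting operators $\psi_{i(0)}$ preserve $Z^q$, so they all kill some non-zero $u\in Z^q$. This $u$ commutes with all functions and $1$-forms. In $\hat M_\Gamma$, such an element lies in the subalgebra generated by functions and $1$-forms. So $u$ lies in the image of $\cF(\hat O)\to\hat W$, which meets $Z$ in $\hat O$. This contradiction proves (\ref{eq:Z}).

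Thus Theorem \ref{thm:main} applies. By the remark after Proposition \ref{prop:orbifold} we may take $K=\Gamma$. So $W\simeq(\cW_{\Gamma'})^\Gamma$ for a well generated normal reflection subgroup $\Gamma'\subset\Gamma$. The number of reflections of a reflection group is $\sum(d_i-1)$. Comparing central charges, we see that $\Gamma'$ and $\Gamma$ have the same number of reflections. Hence $\Gamma'=\Gamma$.
\end{proof}

\section{Examples}

\begin{ex}[Free fields]
If $\Gamma$ is trivial, then $\cW_\Gamma=\cF(\CC[\fh])$ is the tensor product of $r$ copies of the $\beta\gamma$ system and $r$ pairs of symplectic fermions. It satisfies (A1)--(A3), and $c=-3r$. By Theorem \ref{thm:main}, any $V$ satisfying the axioms has $c\leq-3r$, and equality holds only if $V=\cF(\CC[\fh])^K$.
\end{ex}

\begin{ex}[Rank one]
Here $K=\ZZ_m$ and $\Gamma=\ZZ_n$, where $n$ divides $m$. So $\Spec A$ is the singularity of type $A_{m-1}$, and $V$ is determined by $m$ and by $c=-3(2n-1)$. This should be compared with the bootstrap computations of \cite{NT}. For $n=2$, the field of Lemma \ref{lem:B} is
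\[
B=-2\bigl(\beta\gamma\gamma+bc\gamma-\tfrac32T\gamma\bigr),
\]
which is proportional to the lowering current in the realization of the $N=4$ algebra in \cite{Ad}.
\end{ex}

\begin{ex}[The smallest counterexample]
The group $G(4,2,2)$, of order $16$, is generated by the three Pauli matrices. Its degrees are $4,4$, and its discriminant is a union of three lines, so $\mu=3$ in Lemma \ref{lem:index}. The conjecture of \cite{BMR} predicts a vertex algebra with $c=-42$. There is no BMR algebra for this group. More generally, no algebra satisfying (A1)--(A3) has $K=G(4,2,2)$ and $c=-42$.
\end{ex}

\begin{ex}[The series $G(m,1,n)$]
Let $K=G(m,1,n)$, with $n\geq2$. Its normal reflection subgroups are $(\ZZ_k)^n$ and $G(m,m/k,n)$, where $k$ divides $m$. The latter group is well generated only for $k=1$ and $k=m$, so the intermediate values of $k$ cannot occur. These values are also absent from the list of S-fold theories, which Aharony and Tachikawa \cite{AT} obtained by a string theory argument.
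\end{ex}

\begin{ex}[The group $G_{31}$]
All reflections of $G_{31}$ are conjugate. So if $K=G_{31}$, then $\Gamma$ is trivial, and $V=\cF(\CC[\fh])^K$ has $c=-12$. The degrees $8,12,20,24$ of $G_{31}$ would give $c=-372$. This group is among those proposed in \cite{KMZ} for the moduli spaces of exceptional $\mathcal N=3$ theories. If the vertex algebra of such a theory satisfies (A1)--(A3) with $K=G_{31}$, it is therefore an orbifold of free fields. The same argument applies to $K=G_{12}$ and $K=G_{22}$.
\end{ex}

\end{document}
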